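\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{recollection}[theorem]{Recollection}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathscr T}
\newcommand{\K}{\mathscr K}
\newcommand{\Sc}{\mathscr S}
\newcommand{\one}{\mathbf 1}
\newcommand{\Loc}{\operatorname{Loc}^{\otimes}}
\newcommand{\y}{\mathbf y}
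\DeclareMathOperator{\DAM}{DAM}
\DeclareMathOperator{\DPerm}{DPerm}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Infl}{Infl}
\DeclareMathOperator{\kos}{kos}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\begin{center}
{\large\bfseries LOCALIZING IDEALS OF ARTIN MOTIVES\\ OVER ARBITRARY FIELDS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bfseries Abstract}
\medskip
\begin{quote}
Let \(k\) be a field of characteristic \(p>0\) and \(F\) any field. We prove a dichotomy for the category \(\DAM(F;k)\) of derived Artin motives. If the \(p\)-Sylow subgroups of the absolute Galois group have finite rank, we classify all localizing ideals by \(\sigma\)-ideals of subsets of the Balmer spectrum. Otherwise the localizing ideals form a proper class; this is the case for global fields and for local fields of residue characteristic \(p\). The second statement comes from a general theorem: a rigidly-compactly generated tensor category that contains a nonzero tensor-nilpotent object has a proper class of localizing ideals.
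\end{quote}

\section{Introduction}

A basic problem about a large tensor-triangulated category is to list its localizing ideals. Stratification \cite{BHS} is the case in which they correspond to the subsets of the Balmer spectrum.

Fix a field \(k\) of characteristic \(p\). The Artin motives over a field \(F\) form a category \(\DAM(F;k)\), equivalent to the derived category \(\DPerm(G_F;k)\) of permutation modules over the absolute Galois group. Balmer and Gallauer proved stratification for finite groups \cite{BG1}, computed the spectrum for all profinite groups, and proved stratification over finite fields \cite{BG2}. Xu \cite{Xu} showed that stratification holds over a nonarchimedean local field exactly when the residue characteristic is not \(p\), and that it fails over global fields. These negative results exclude one form of classification. They leave open what the localizing ideals are, and whether they can be classified at all. We answer this for every field.

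The \emph{rank} of a pro-\(p\) group is the supremum of the minimal numbers of topological generators of its closed subgroups. A \emph{\(\sigma\)-ideal} in a collection \(\mathcal C\) of sets is a subcollection \(\mathcal I\) that contains every member of \(\mathcal C\) covered by countably many members of \(\mathcal I\). A \emph{cell} is a subset of the spectrum traced out by one cohomological point as it moves in a compact family of elementary abelian sections; see Definition~\ref{def:cell}.

\begin{theorem}\label{thm:A}
Let \(F\) be a field and \(S\) a \(p\)-Sylow subgroup of \(G_F\).
\begin{enumerate}
\item If \(S\) has finite rank, the localizing ideals of \(\DAM(F;k)\) are in order-preserving bijection with the \(\sigma\)-ideals of cells. If \(k\) is countable, these are the same as the \(\sigma\)-ideals of constructibly closed subsets of \(\Spc(\DAM(F;k)^c)\).
\item If \(S\) has infinite rank, then \(\DAM(F;k)\) contains an object \(X\neq0\) with \(X\otimes X=0\), and it has a proper class of pairwise incomparable localizing ideals.
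\end{enumerate}
\end{theorem}

Points are cells, so when all cells are countable a \(\sigma\)-ideal of cells is just a subset of the spectrum, and (1) has the form of a stratification theorem. But (1) also covers fields such as \(\mathbb C((s))((t))\), where subsets do not suffice. Part (2) applies to the fields in the negative results of \cite{Xu}. Over \(\mathbb Q\) or \(\mathbb Q_p\), no invariant with values in a set can distinguish all localizing ideals. This follows from our second main result, which has nothing to do with motives.

\begin{theorem}\label{thm:B}
Let \(\T\) be a rigidly-compactly generated symmetric monoidal stable \(\infty\)-category. If \(\T\) contains an object \(X\neq0\) with \(X^{\otimes n}=0\) for some \(n\), then \(\T\) has a proper class of pairwise incomparable localizing ideals, each generated by one object.
\end{theorem}

The difficulty in Theorem~\ref{thm:B} is that tensor ideals are coarse: tensoring tends to destroy any noncommutative structure that might tell them apart. We show that a square-zero object lets one construct objects with a prescribed pattern of vanishing tensor products. A suitable pattern produces a homological functor to representations of the six-subspace quiver on which tensoring only changes the coefficients. Arbitrarily large bricks then give the ideals.

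The difficulty in Theorem~\ref{thm:A}(1) is that the local-to-global principle is not available, so points cannot be treated one at a time. We replace points by compact families of subgroups. We cut \(\DPerm(S;k)\) into layers on which the relevant permutation algebras become Galois extensions, with torsion-free \(p\)-adic Lie groups as limiting Galois groups. Their cohomological dimension gives a bound for descent that is uniform in the family.

Several ideas come from earlier work. Nilpotent objects built from infinite tensor products appear in Dwyer--Palmieri \cite{DP}. Our bricks use the linearization of graphs due to Przeździecki \cite{Prz} and Göbel--Przeździecki \cite{GP}, and Proposition~\ref{prop:wide} is a transfinite form of Ringel's simplification \cite{Rin}. The passage from a normalizer to the whole group is inspired by the selected restriction of \cite{Xu}. That geometric fixed points depend only on the Frattini quotient was observed for finite \(p\)-groups by S.~Kriz \cite{Kriz}. The effect of non-scattered spaces on localizing ideals was studied in \cite{Ste,San,BBB}. For background on the question whether localizing ideals form a set, see \cite{BCHSZ}.

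The paper is organized as follows. Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:bricks} constructs the bricks, and Section~\ref{sec:nil} proves Theorem~\ref{thm:B}. Section~\ref{sec:wild} finds square-zero objects among permutation modules. Section~\ref{sec:families} classifies the ideals in a constant family, Section~\ref{sec:descent} proves descent to such families, and Section~\ref{sec:cells} deduces the classification in finite rank. Section~\ref{sec:fields} treats absolute Galois groups.

\section{Preliminaries}\label{sec:prelim}

\begin{hypothesis}
Throughout, \(k\) is a field of characteristic \(p>0\) and \(G\) is a profinite group. Subgroups are closed, and \(\Phi(K)\) is the Frattini subgroup of a pro-\(p\) group \(K\).
\end{hypothesis}

\begin{convention}
A \emph{big tt-category} is a presentably symmetric monoidal stable \(\infty\)-category that is compactly generated and whose compact objects are the dualizable ones. We write \(\pi_nt=\Hom(\Sigma^n\one,t)\). A \emph{geometric} functor \(F\) is a colimit-preserving symmetric monoidal functor between big tt-categories. Its right adjoint \(F_*\) preserves colimits and satisfies the projection formula. It is conservative if the image of \(F\) generates the target. A \emph{ring} is a monoid in the homotopy category. A ring is zero if and only if its unit is zero, and a module over a ring \(B\) lies in \(\Loc(B)\).
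\end{convention}

\begin{lemma}\label{lem:push}
Let \(F\colon\T\to\Sc\) be geometric, \(\mathcal X\) a class of objects of \(\T\), and \(\mathcal B\) a class of rings in \(\Sc\). Then
\[
F_*\Loc(F\mathcal X)\subseteq\Loc(\mathcal X),\qquad
F_*\Loc(\mathcal B)\subseteq\Loc(F_*\mathcal B).
\]
\end{lemma}
\begin{proof}
We have \(F_*(FX\otimes t)\simeq X\otimes F_*t\), and \(F_*(B\otimes t)\) is an \(F_*B\)-module.
\end{proof}

\begin{recollection}\label{rec:perm}
Put \(\T(G)=\DPerm(G;k)\). Its compact part \(\K(G)\) is the idempotent-completed bounded homotopy category of finite permutation modules. Put \(X_G=\Spc\K(G)\). The following facts can be found in \cite{BG1}, \cite[\S\S2--3]{BG2} and \cite[\S\S2,\,5]{Xu}.
\begin{enumerate}
\item Inflation is fully faithful, \(\K(G)=\bigcup_U\K(G/U)\) and \(X_G=\varprojlim_UX_{G/U}\), for \(U\) open and normal. For a subgroup \(K\), restriction gives \(\K(K)=\colim\K(H)\) over the open \(H\geq K\), as one sees on finite \(K\)-sets.
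\item For a normal pro-\(p\) subgroup \(L\), there is a geometric functor \(\Psi^L\colon\T(G)\to\T(G/L)\) with \(\Psi^Lk(X)=k(X^L)\) and \(\Psi^L\Infl\simeq\mathrm{id}\).
\item Killing the acyclic compact objects gives a finite localization \(\T(G)\to\Sc(G)\) with \(\Sc(G)^c=D^b(kG)\). Its spectrum is \(\mathcal V_G=\operatorname{Spec}^hH^*(G;k)\).
\item For a pro-\(p\) subgroup \(L\), let \(\check\Psi^L\colon\T(G)\to\Sc(N_G(L)/L)\) be the composite of restriction, \(\Psi^L\) and this localization. Every point of \(X_G\) is the image \(\mathcal P_G(L,\mathfrak q)\) of some \(\mathfrak q\in\mathcal V_{N_G(L)/L}\). The subgroup \(L\) is unique up to conjugacy; we call it the \emph{parameter} of the point. The maps induced by restriction preserve parameters.
\item For \(H\) open, \(\supp k(G/H)\) is the image of \(X_H\). There is a compact object \(\kos_G(H)\) whose support consists of the points whose parameter is not conjugate into \(H\).
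\item If \(S\) is a \(p\)-Sylow subgroup, then \(\one\) is a retract of \(\Coind_S^G\one\).
\item If \(G\) is finite, \(\T(G)\) is stratified \cite[Theorem~9.11]{BG1}. In particular the support of a tensor product is the intersection of the supports \cite{BHS}.
\end{enumerate}
\end{recollection}

\begin{lemma}\label{lem:quillen}
Suppose that the \(p\)-Sylow subgroups of \(G\) have finite rank. For each point \(x=\mathcal P_G(L,\mathfrak q)\) there is a subgroup \(K\) with \(L\trianglelefteq K\) and \(K/L\) finite elementary abelian, such that \(x\) is in the image of \(\mathcal V_{K/L}\to X_K\to X_G\).
\end{lemma}
\begin{proof}
Put \(W=N_G(L)/L\). For a finite quotient \(\overline W\) of \(W\), consider the pairs consisting of an elementary abelian subgroup \(\overline E\leq\overline W\) and a point of \(\mathcal V_{\overline E}\) lying over the image of \(\mathfrak q\) in \(\mathcal V_{\overline W}\). By Quillen's theorem \cite{Qui} they form a nonempty finite set. An element of the inverse limit of these sets gives an elementary abelian pro-\(p\) subgroup \(E\leq W\) and a point of \(\mathcal V_E\) over \(\mathfrak q\). The rank hypothesis makes \(E\) finite. Let \(K\) be its preimage.
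\end{proof}

\section{Large bricks}\label{sec:bricks}

In this section we construct a proper class of subcategories of a fixed module category, each closed under kernels, cokernels, extensions and direct sums. Let \(\mathbb F\) be a prime field.

\begin{recollection}\label{rec:graphs}
A \emph{graph} is a nonempty set with a binary relation. It is \emph{rigid} if its only endomorphism is the identity. Every nonempty set carries a rigid graph \cite{VPH}. We also use Sierpiński's theorem \cite{Sie} that any countable set of self-maps of \(\omega\) lies in a semigroup generated by two self-maps. Fix \(\alpha,\beta\colon\omega\to\omega\) such that every computable map \(\omega\to\omega\) is a composite of copies of \(\alpha\) and \(\beta\).
\end{recollection}

\begin{notation}
Let \(\Lambda=\mathbb Z\langle a,b,\varepsilon\rangle\) be the free ring. For a graph \(\Gamma\), let \(M_\Gamma\) be the free abelian group on the set \(\Gamma^\omega\) of sequences of vertices. It is a \(\Lambda\)-module by
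\[
ax=x\circ\alpha,\qquad bx=x\circ\beta,\qquad
\varepsilon x=\begin{cases}x&\text{if }(x_0,x_1)\text{ is an edge},\\0&\text{otherwise.}\end{cases}
\]
For each computable \(u\), fix a monomial \(\theta_u\in\Lambda\) that acts on every \(M_\Gamma\) by \(x\mapsto x\circ u\). Put \(\overline M_\Gamma=M_\Gamma\otimes\mathbb F\). Let \(\mathcal W_\Gamma\) be the class of \(\Lambda\)-modules \(Z\) that have a continuous well-ordered filtration \((Z_\nu)\), from \(0\) to \(Z\), whose layers \(Z_{\nu+1}/Z_\nu\) are zero or isomorphic to \(\overline M_\Gamma\).
\end{notation}

\begin{lemma}\label{lem:hom}
Every homomorphism \(f\colon\overline M_\Gamma\to\overline M_\Delta\) is an \(\mathbb F\)-linear combination of maps \(x\mapsto g\circ x\), where \(g\colon\Gamma\to\Delta\) is a graph homomorphism.
\end{lemma}
\begin{proof}
Let \(n(x)\) be the number of basis elements occurring in \(f(x)\). Then \(n(x\circ u)\leq n(x)\) for computable \(u\). By a computable pairing of \(\omega\times\omega\) with \(\omega\), any countably many sequences have the form \(y\circ u_j\) for a single \(y\). Hence \(n\) is bounded. Choose \(w\) with \(m=n(w)\) maximal, and write \(f(w)=\sum_{i=1}^mt_iw^i\) with the \(w^i\) distinct and \(t_i\neq0\).

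Let \(w*x\) be the sequence with \(w\) in the even and \(x\) in the odd positions. The element \(f(w*x)\) has at most \(m\) terms, and its restriction to the even positions is \(f(w)\). Therefore
\[
f(w*x)=\sum_it_i\,w^i*\varphi_i(x)
\]
for unique sequences \(\varphi_i(x)\). Reindexing the odd positions and using uniqueness gives \(\varphi_i(x\circ u)=\varphi_i(x)\circ u\) for computable \(u\). Taking \(u\) constant, we find that \(\varphi_i(x)=g_i\circ x\) for a map \(g_i\) of vertex sets. Restriction to the odd positions now gives \(f(x)=\sum_it_i\,g_i\circ x\).

In particular the sequences \(g_i\circ w\) are distinct. Given an edge \((\xi,\xi')\), put \(x=(\xi,\xi',w_0,w_1,\dots)\). The \(g_i\circ x\) are distinct and \(\varepsilon f(x)=f(x)\), so each \((g_i\xi,g_i\xi')\) is an edge.
\end{proof}

\begin{lemma}\label{lem:succ}
Let \(Z\in\mathcal W_\Delta\), with filtration \((Z_\nu)\), and let \(f\colon\overline M_\Gamma\to Z\) be nonzero. The least \(\nu\) with \(\operatorname{im}f\subseteq Z_\nu\) is a successor. Hence \(f\) induces a nonzero map from \(\overline M_\Gamma\) to a layer of \(Z\).
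\end{lemma}
\begin{proof}
For \(x\in\Gamma^\omega\) let \(\ell(x)\) be the least \(\nu\) with \(f(x)\in Z_\nu\). It is zero or a successor, so it suffices to show that \(\ell\) has a maximum. Clearly \(\ell(x\circ u)\leq\ell(x)\) for computable \(u\). Let \(u_n(i)=\min(i,n)\). A nonzero element of \(\overline M_\Delta\) is not killed by \(\theta_{u_n}\) for large \(n\). Applying this in the layer containing the leading term of \(f(x)\), we get
\begin{equation}\label{eq:level}
\ell(x\circ u_n)=\ell(x)\qquad\text{for all large }n.
\end{equation}

Regard a nonempty finite word as a sequence by repeating its last letter. By \eqref{eq:level}, every value of \(\ell\) is taken on a word. For words \(s,s'\) we have \(\ell(ss')\geq\ell(s')\). So if \(\ell\) had no maximum, there would be words \(s_0,s_1,\dots\), each an initial segment of the next, with \(\ell(s_j)\) strictly increasing. Their union would violate \eqref{eq:level}.
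\end{proof}

\begin{proposition}\label{prop:wide}
Let \(\Gamma\) and \(\Delta\) be rigid graphs.
\begin{enumerate}
\item \(\mathcal W_\Gamma\) is closed under direct sums, extensions, kernels and cokernels.
\item If \(\mathcal W_\Gamma\cap\mathcal W_\Delta\) contains a nonzero module, then \(\Gamma\cong\Delta\).
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Sums and extensions are clear. Let \(Z'\in\mathcal W_\Gamma\) and let \(f\colon\overline M_\Gamma\to Z'\) be nonzero. By Lemmas~\ref{lem:hom} and~\ref{lem:succ}, \(f\) induces an isomorphism onto one layer. So \(f\) is injective, and the induced filtration of \(\operatorname{coker}f\) has the same layers as \(Z'\), except that this one becomes zero.

Now let \(g\colon Z\to Z'\) be a map in \(\mathcal W_\Gamma\). We claim that each layer of \(Z'\) either maps isomorphically onto the corresponding layer of \(Z'/g(Z_\nu)\), or the latter is zero. This follows by induction on \(\nu\). At a successor, apply the previous paragraph to
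\[
g_\nu\colon Z_{\nu+1}/Z_\nu\longrightarrow Z'/g(Z_\nu).
\]
At a limit, use that layers commute with filtered colimits. Thus \(\operatorname{coker}g\in\mathcal W_\Gamma\). The filtration \((\ker g\cap Z_\nu)\) has layers \(\ker g_\nu\), and each \(g_\nu\) is zero or injective. So \(\ker g\in\mathcal W_\Gamma\).

(2) Such a module contains both \(\overline M_\Gamma\) and \(\overline M_\Delta\). Lemmas~\ref{lem:succ} and~\ref{lem:hom} give graph homomorphisms in both directions, and these are inverse to each other by rigidity.
\end{proof}

\section{Nilpotent objects}\label{sec:nil}

In this section \(\T\) is any big tt-category, and we prove Theorem~\ref{thm:B}.

\begin{definition}
A sequence of maps \(e_j\colon\one\to z_j\), \(j\geq1\), is \emph{independent} if \(e_j\otimes e_j=0\) for all \(j\) and \(e_1\otimes\dots\otimes e_n\neq0\) for all \(n\).
\end{definition}

\begin{lemma}\label{lem:indep}
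\(\T\) has an independent sequence if and only if it has an object \(X\neq0\) with \(X\otimes X=0\).
\end{lemma}
\begin{proof}
Given the sequence, put \(X=\colim_nz_1\otimes\dots\otimes z_n\). Then \(X\neq0\) because \(\one\) is compact, and \(X\otimes X\) is a colimit along null maps.

Conversely, after tensoring \(X\) with a compact object we may assume that there is a nonzero \(w\colon\one\to X\). Suppose that we have square-zero maps \(e_1,\dots,e_n\) with compact targets, and a map \(g\colon z=z_1\otimes\dots\otimes z_n\to X\) with \(g\circ(e_1\otimes\dots\otimes e_n)=w\). For \(n=0\) take \(g=w\). The adjoint \(\one\to X\otimes z^\vee\) of \(g\) has tensor square zero. Write its target as a filtered colimit of compact objects. The map factors through one of them, and its square vanishes at some later stage. Call the map to that stage \(e_{n+1}\colon\one\to z_{n+1}\). The composite \(z\otimes z_{n+1}\to z\otimes X\otimes z^\vee\to X\) continues the induction.
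\end{proof}

\begin{proposition}\label{prop:PN}
Suppose that \(\T\) has an independent sequence. Then there are maps \(p_i\colon P_i\to P_0\) and \(q_i\colon N_0\to N_i\), for \(1\leq i\leq6\), such that \(\pi_0(P_0\otimes N_0)\neq0\) and, for \(1\leq i,j\leq 6\) with \(j\neq i\),
\[
P_0\otimes N_i=0,\quad P_j\otimes N_i=0,\quad
\fib(p_i)\otimes N_0=0,\quad P_i\otimes\fib(q_i)=0.
\]
\end{proposition}
\begin{proof}
For diagrams \(P=(p_i)\) and \(N=(q_i)\) of these shapes, let \(C(P,N)\) be the cofiber of
\[
(p_i\otimes1,\,-1\otimes q_i)\colon\ \bigoplus_iP_i\otimes N_0\longrightarrow (P_0\otimes N_0)\oplus\bigoplus_iP_i\otimes N_i .
\]
In each variable, \(C\) preserves colimits and commutes with tensoring by objects of \(\T\).

Each required vanishing has the form \(u(P)\otimes v(N)=0\). For each we choose maps of diagrams \(P^s\to P\) and \(N^s\to N\) that become isomorphisms under \(u\) and \(v\), respectively. In the following list, unspecified entries are zero, and maps between equal entries are identities.
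\begin{itemize}
\item For \(u=P_0\), put \(P_0\) at vertex \(0\). For \(u=P_j\), put \(P_j\) at vertices \(j\) and \(0\). For \(u=\fib(p_i)\), put \(\fib(p_i)\) at vertex \(i\).
\item For \(v=N_i\), put \(N_i\) at vertex \(i\). For \(v=N_0\), put \(N_0\) at all vertices. For \(v=\fib(q_i)\), put \(\fib(q_i)\) at all vertices except \(i\).
\end{itemize}
If \(u=P_j\) with \(j\geq0\), then \(C(P^s,N^s)=P_j\otimes N^s_j\). If \(v=N_0\), then \(C(P^s,N^s)=P^s_0\otimes N_0\). So \(C(P^s,N^s)=0\) for each of our pairs \((u,v)\).

Given such a pair and a map \(e\colon\one\to z\) with \(e\otimes e=0\), form the pushouts
\[
P'=P\sqcup_{P^s}(P^s\otimes z),\qquad N'=N\sqcup_{N^s}(N^s\otimes z).
\]
They have two properties.

First, \(u(P)\to u(P')\) is \(u(P)\otimes e\), and likewise for \(v\). Hence \(u(P)\otimes v(N)\to u(P')\otimes v(N')\) is null.

Second, \(C(P'/P,N'/N)=C(P^s,N^s)\otimes(z/\one)^{\otimes2}=0\). Hence \(C(P',N')\) is the pushout of \(C(P',N)\) and \(C(P,N')\) under \(C(P,N)\). The evident maps \(P'\to P\otimes z\) and \(N'\to N\otimes z\) therefore give a factorization of \(C(P,N)\otimes e\) as
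\begin{equation}\label{eq:retr}
C(P,N)\longrightarrow C(P',N')\longrightarrow C(P,N)\otimes z .
\end{equation}

Start with the constant diagrams \(P^0=N^0=\one\), for which \(C=\one\). Construct \((P^m,N^m)\) from \((P^{m-1},N^{m-1})\) as above, using \(e_m\), and treat each pair \((u,v)\) infinitely often. Let \(P,N\) be the colimits. By the first property, all required vanishings hold.

Let \(c_m\colon\one\to C(P^m,N^m)\) be the canonical map. By \eqref{eq:retr} and induction on \(m\), we have \(c_m\otimes e_{m+1}\otimes\dots\otimes e_n\neq0\) for all \(n\geq m\). So \(c_m\neq0\), and \(\pi_0C(P,N)\neq0\) by compactness. Finally \(C(P,N)\simeq P_0\otimes N_0\), since each \(P_i\otimes q_i\) is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Some tensor power of \(X\) is nonzero with square zero. So Lemma~\ref{lem:indep} and Proposition~\ref{prop:PN} provide \(P\) and \(N\). The nonzero group \(\pi_*(P_0\otimes N_0)\) is either rational, or some prime \(\ell\) acts on it non-invertibly. In the second case replace \(N\) by \(N/\ell\), and in the first by its rationalization. Put \(\mathbb F=\mathbb F_\ell\) or \(\mathbb Q\) accordingly. The groups
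\[
E(c)=\pi_0(P_0\otimes N_0\otimes c),\qquad c\in\T,
\]
are not all zero. Each is killed by \(\ell^2\) or rational, and so has a continuous filtration with layers \(\mathbb F\). Hence \(M_\Gamma\otimes E(c)\in\mathcal W_\Gamma\).

Let \(\mathcal A\) be the category of diagrams of abelian groups \((A_i\to A_0)_{1\leq i\leq6}\). For a \(\Lambda\)-module \(M\), define maps \(\rho_i\colon M\oplus M\to M\) by sending \((x,y)\) to
\[
y,\quad x,\quad y-x,\quad y-ax,\quad y-bx,\quad y-\varepsilon x .
\]
Put \(\iota(M)=(\ker\rho_i\to M\oplus M)\in\mathcal A\). The functor \(\iota\) is exact and fully faithful, and it preserves sums. Its essential image consists of the diagrams for which \(A_1\oplus A_3\to A_0\) and all \(A_i\oplus A_2\to A_0\), \(i\neq2\), are invertible. So the image is closed under extensions. Thus for rigid \(\Gamma\), the class \(\iota(\mathcal W_\Gamma)\) has in \(\mathcal A\) the closure properties of Proposition~\ref{prop:wide}(1).

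The functor
\[
h\colon\T\to\mathcal A,\qquad h(t)=\bigl(\pi_0(P_i\otimes t)\to\pi_0(P_0\otimes t)\bigr),
\]
is homological and preserves sums. Therefore
\[
\mathcal L_\Gamma=\{t\in\T\mid h(t\otimes c)\in\iota(\mathcal W_\Gamma)\text{ for all }c\in\T\}
\]
is a localizing ideal.

Since \(M_\Gamma\) is a free abelian group, we may define
\[
X_\Gamma=\fib\Bigl((M_\Gamma\oplus M_\Gamma)\otimes N_0\xrightarrow{\ (\rho_i\otimes q_i)\ }\bigoplus_{i=1}^6M_\Gamma\otimes N_i\Bigr).
\]
By Proposition~\ref{prop:PN}, \(h(N_0\otimes c)\) is the constant diagram \(E(c)\). The diagram \(h(N_i\otimes c)\) is concentrated at vertex \(i\), where \(q_i\) induces an isomorphism. So for every \(c\) the displayed map becomes surjective under \(h(-\otimes c)\), and
\[
h(X_\Gamma\otimes c)\cong\iota\bigl(M_\Gamma\otimes E(c)\bigr).
\]
In particular \(X_\Gamma\in\mathcal L_\Gamma\).

Suppose that \(\Gamma,\Delta\) are rigid and \(X_\Delta\in\Loc(X_\Gamma)\). Then \(M_\Delta\otimes E(c)\) lies in \(\mathcal W_\Gamma\cap\mathcal W_\Delta\) for every \(c\), so \(\Gamma\cong\Delta\) by Proposition~\ref{prop:wide}(2). There are rigid graphs of every nonzero cardinality, and the theorem follows.
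\end{proof}

\section{The wild case}\label{sec:wild}

In this section we verify the hypothesis of Theorem~\ref{thm:B}, first in the cohomological localization of a Weyl group and then in \(\T(G)\).

\begin{lemma}\label{lem:regular}
If a profinite group \(W\) contains an infinite elementary abelian pro-\(p\) subgroup \(E\), then \(\Sc(W)\) has an independent sequence.
\end{lemma}
\begin{proof}
We construct classes \(t_j\in H^*(W;k)\) of positive even degree that form a regular sequence on \(H^*(E;k)\). Given \(t_1,\dots,t_n\), choose a finite quotient \(W'\) from which they are inflated and in which the image \(E'\) of \(E\) has rank \(r>n\). By the Künneth formula, \(H^*(E;k)\) is free over \(H^*(E';k)\). So the sequence is regular on \(H^*(E';k)\). This ring has depth \(r\), and it is a finite module over \(H^{\mathrm{ev}}(W';k)\) by the Evens--Venkov theorem. Hence the sequence can be extended by a homogeneous \(t_{n+1}\in H^{\mathrm{ev}}(W';k)\) of positive degree. By freeness, the longer sequence is regular on \(H^*(E;k)\).

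Let \(\eta_j\colon\one\to\one/t_j^2\) be the canonical map to the cofiber of \(t_j^2\colon\Sigma^{-2|t_j|}\one\to\one\). Put \(e_j=\eta_jt_j\), with target suitably shifted. Then \(e_j\otimes e_j=\eta_jt_j^2\otimes\eta_j=0\). On restriction to \(E\), the map \(e_1\otimes\dots\otimes e_n\) is the class of \(t_1\cdots t_n\) in \(H^*(E;k)/(t_1^2,\dots,t_n^2)\). This is nonzero by regularity.
\end{proof}

\begin{theorem}\label{thm:wild}
Suppose that \(G\) has a pro-\(p\) subgroup \(K\) that is not topologically finitely generated. Then \(\T(G)\) has a nonzero object of tensor square zero, and hence a proper class of pairwise incomparable localizing ideals.
\end{theorem}
\begin{proof}
Put \(H=\Phi(K)\), \(N=N_G(H)\) and \(W=N/H\). The subgroup \(K/H\leq W\) is infinite and elementary abelian. By Lemmas~\ref{lem:regular} and~\ref{lem:indep}, there is a nonzero \(X_0\in\Sc(W)\) with square zero. View \(\Sc(W)\) as the local objects in \(\T(W)\).

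Let \(F=\check\Psi^H\colon\T(N)\to\Sc(W)\), \(A=F_*\one\) and \(X=F_*X_0\). Since \(F\Infl X_0\simeq X_0\), we have \(X\simeq A\otimes\Infl X_0\). So \(X\) is an \(A\)-module with \(X\otimes X=0\). Both \(F_*\) and coinduction are conservative, so \(\Coind_N^GX\neq0\). Its square is \(\Coind_N^G(X\otimes\Res_N\Coind_N^GX)\). It therefore suffices to prove that the counit induces an isomorphism
\begin{equation}\label{eq:counit}
A\otimes\Res_N\Coind_N^GX\xrightarrow{\ \sim\ }A\otimes X .
\end{equation}

For an open subgroup \(Q\geq N\), put \(X_Q=\Coind_N^QX\). Then \(\colim_Q\Res_NX_Q\simeq X\). Indeed, both sides preserve colimits in \(X\), and on objects restricted from \(G\) the assertion reduces to \(\colim_QC(Q/N,k)=k\). By the Mackey formula, \(\Res_N\Coind_N^GX\) is the sum of \(\Res_NX_Q\) and finitely many objects
\[
T_g=\Ind_D^N\Res_D({}^gX_Q),\qquad g\notin Q,\quad D=N\cap{}^gQ .
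\]
So \eqref{eq:counit} will follow from \(A\otimes T_g=0\).

For \(g'\in gQ\) we have \({}^{g'}H\neq H\). Hence \(H\nleq{}^{g'}H\), because a subgroup of a profinite group is never properly contained in a conjugate of itself. By compactness there is an open normal subgroup \(U\) of \(G\), contained in \(Q\), with \(H\nleq{}^{g'}HU\) for all \(g'\in gQ\). Put
\[
c=\kos_Q(HU),\qquad c'=\bigotimes_{g'\in gQ/U}\kos_N({}^{g'}HU\cap N).
\]
We use Recollection~\ref{rec:perm}(5) three times. First, \(F\Res_Nc=0\), so \(c\otimes X_Q=0\). Second, \(\supp\Res_Dc'\subseteq\supp\Res_D({}^gc)\), so \(c'\otimes T_g=0\). Third, \(Fc'\) has full support, because \(H\) is normal in \(N\). Thus \(\one\in\Loc(Fc')\), and \(A\in\Loc(c')\) by Lemma~\ref{lem:push}. It follows that \(A\otimes T_g=0\).
\end{proof}

\section{Constant families}\label{sec:families}

We turn to the positive half of Theorem~\ref{thm:A}. In this section \(V\) is a finite elementary abelian \(p\)-group and \(Y\) is a countably based profinite space.

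\begin{notation}
Let \(C(Y)\) be the ring of locally constant functions \(Y\to k\). For a \(k\)-linear big tt-category \(\T\), let \(\T_Y\) be the category of \(C(Y)\)-modules in \(\T\). For \(Z\subseteq Y\) closed, put \(\one_Z=C(Z)\otimes\one\). The stalk of \(t\) at \(y\) is \(t_y=t\otimes\one_{\{y\}}\). The \(C(Y)\)-module \(\pi_*t\) has stalks \(\pi_*t_y\), and each of its elements has a closed support in \(Y\).
\end{notation}

\begin{recollection}
The category \(\Sc(V)\) is the category of modules over \(R_V=C^*(BV;k)\) \cite{BK}. So the unit generates \(\Sc(V)_Y\), and all its localizing subcategories are ideals.

Embed \(V\) as the \(p\)-torsion of a torus \(\mathbb T\). Let \(f^*\) and \(f_*\) be extension and restriction of scalars along \(R_{\mathbb T}\to R_V\), where \(R_{\mathbb T}=C^*(B\mathbb T;k)\). This map identifies \(\mathcal V_V\) with the homogeneous spectrum of the polynomial ring \(\pi_*R_{\mathbb T}\). For \(\mathfrak p\in\mathcal V_V\), localize \(R_{\mathbb T}\) at \(\mathfrak p\) and divide by a regular system of parameters. Such a quotient of an even commutative ring spectrum admits an \(\mathbb E_1\)-algebra structure \cite[\S3]{Ang}. We obtain an algebra \(K_{\mathfrak p}\) whose homotopy is the graded residue field.

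Put \(\kappa_{\mathfrak p}=f^*K_{\mathfrak p}\). It is a ring in \(\Sc(V)\) with support \(\{\mathfrak p\}\). As \(\Sc(V)\) is stratified \cite{BIK}, the \(\kappa_{\mathfrak p}\) generate it. We use the same name for the image of \(\kappa_{\mathfrak p}\) in \(\Sc(V)_Y\).
\end{recollection}

\begin{lemma}\label{lem:element}
Let \(t\in\Sc(V)_Y\), and let \(m\in\pi_*(\kappa_{\mathfrak p}\otimes t)\) be homogeneous with support \(Z\). Then \(\kappa_{\mathfrak p}\otimes\one_Z\in\Loc(t)\).
\end{lemma}
\begin{proof}
We may assume that \(Z=Y\). By Eilenberg--Moore, \(R_V\otimes_{R_{\mathbb T}}R_V\) is the cochain algebra of the Borel construction for \(V\times V\) acting on \(\mathbb T\) by left and right translation. This space has finitely many equivariant cells, all with the diagonal as stabilizer. So this bimodule lies in the thick subcategory generated by \(R_V\), and \(f^*f_*t\in\Loc(t)\). It thus suffices to show that \(K_{\mathfrak p}\in\Loc(f_*t)\) in the category of \(R_{\mathbb T}\otimes C(Y)\)-modules.

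View \(m\) as a map \(\one\to t'\), where \(t'\) is a shift of \(K_{\mathfrak p}\otimes f_*t\), and let \(\varphi\colon J\to\one\) be its fiber. On each stalk, \(K_{\mathfrak p}\otimes m\) is a nonzero map of modules over a graded field, with source of rank one. So it is split injective there. It follows that \(K_{\mathfrak p}\otimes\varphi\otimes s\) vanishes on homotopy for every \(s\).

The homogeneous ideals of \(\pi_*K_{\mathfrak p}\otimes C(Y)\) are generated by countably many orthogonal idempotents, so this ring is graded hereditary. A composite of two module maps that vanish on homotopy is therefore null. Hence \(K_{\mathfrak p}\otimes\varphi^{\otimes2}=0\), and \(K_{\mathfrak p}\) is a retract of \(K_{\mathfrak p}\otimes\operatorname{cone}(\varphi^{\otimes2})\in\Loc(t')\).
\end{proof}

\begin{proposition}\label{prop:local}
Let \(\mathcal X\) be a class of objects of \(\Sc(V)_Y\). Let \(\mathcal I_{\mathfrak p}\) be the \(\sigma\)-ideal of closed subsets of \(Y\) generated by the supports of the homogeneous elements of \(\pi_*(\kappa_{\mathfrak p}\otimes t)\), for \(t\in\mathcal X\). Then
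\[
\kappa_{\mathfrak p}\otimes\one_Z\in\Loc(\mathcal X)\iff Z\in\mathcal I_{\mathfrak p},
\]
and these objects generate \(\Loc(\mathcal X)\) as \(\mathfrak p\) and \(Z\) vary.
\end{proposition}
\begin{proof}
Call a closed set \(Z\) \emph{good} if \(\kappa_{\mathfrak p}\otimes\one_Z\in\Loc(\mathcal X)\). Closed subsets of good sets are good. Suppose that \(Z\) is covered by countably many good sets. Let \(O\) be the union of the good compact open subsets of \(Z\). It is a countable disjoint union of such subsets \(O_n\), and there is a triangle
\[
\bigoplus_n\one_{O_n}\longrightarrow\one_Z\longrightarrow\one_{Z\setminus O}.
\]
If \(Z\neq O\), Baire's theorem gives a clopen \(Z'\subseteq Z\) such that \(Z'\setminus O\) is nonempty and good. Tensoring the triangle with \(\kappa_{\mathfrak p}\otimes\one_{Z'}\) shows that \(Z'\) is good, a contradiction. So \(Z=O\) is good. Together with Lemma~\ref{lem:element}, this shows that all members of \(\mathcal I_{\mathfrak p}\) are good.

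Let \(\mathcal P\) be the class of objects all of whose homogeneous homotopy elements have support in \(\mathcal I_{\mathfrak p}\). The corresponding class of \(C(Y)\)-modules is closed under sums, submodules and quotients. It is closed under extensions because an open subset of \(Y\) is a countable union of clopen ones. So \(\mathcal P\) is localizing, and it contains \(\kappa_{\mathfrak p}\otimes\Loc(\mathcal X)\). If \(Z\) is good, then the unit of \(\kappa_{\mathfrak p}\otimes\kappa_{\mathfrak p}\otimes\one_Z\) has support \(Z\), so \(Z\in\mathcal I_{\mathfrak p}\).

Next we claim that \(\mathcal P=\Loc(\one_Z\mid Z\in\mathcal I_{\mathfrak p})\). By Bousfield localization, it suffices to show that an object \(s\in\mathcal P\) is zero if it receives no nonzero map from any shift of these \(\one_Z\). Let \(m\in\pi_*s\) have support \(Z\). Write \(\one_Z=\colim\one_{Z_n}\), with \(Z_n\) clopen and decreasing to \(Z\). By the Milnor sequence, \(m\) factors through a shift of \(\one_Z\). So \(m=0\), proving the claim.

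Finally let \(t\in\mathcal X\). Then \(\kappa_{\mathfrak p}\otimes t\) lies in \(\mathcal P\) and is a retract of \(\kappa_{\mathfrak p}\otimes\kappa_{\mathfrak p}\otimes t\). So it lies in \(\Loc(\kappa_{\mathfrak p}\otimes\one_Z\mid Z\in\mathcal I_{\mathfrak p})\). As \(\mathfrak p\) varies, the objects \(\kappa_{\mathfrak p}\otimes t\) generate \(\Loc(t)\).
\end{proof}

\section{Descent in finite rank}\label{sec:descent}

In this section and the next, \(S\) is a fixed \(p\)-Sylow subgroup of \(G\), assumed to have finite rank. The subgroups of \(S\) then form a countably based profinite space.

\begin{definition}
A \emph{family} is a triple \(\y=(Q,\pi,Y)\). Here \(Q\leq S\) is open, \(\pi\colon Q\to V\) is a continuous surjection onto a finite elementary abelian group, and \(Y\) is a closed set of subgroups \(K\leq Q\) with \(\pi(K)=V\).

For a finite permutation module \(M\), the \(V\)-module \(\Psi^{K\cap\ker\pi}\Res_KM\) is a locally constant function of \(K\in Y\). The same holds for morphisms. This defines an additive symmetric monoidal functor, which extends to geometric functors
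\[
\Theta_{\y}\colon\T(G)\to\T(V)_Y,\qquad F_{\y}\colon\T(G)\to\T(V)_Y\to\Sc(V)_Y .
\]
\end{definition}

\begin{theorem}\label{thm:descent}
The unit of \(\T(G)\) lies in the localizing ideal generated by the rings \(F_{\y*}\one\), as \(\y\) ranges over all families.
\end{theorem}

\begin{notation}
Choose a uniform open normal subgroup \(U_0\) of \(S\), of dimension \(n\), and let \(U_0>U_1>\cdots\) be its lower \(p\)-series. The \(p\)-th power map induces isomorphisms \(U_j/U_{j+1}\to U_{j+1}/U_{j+2}\) of groups \(\mathbb F_p^n\) \cite[Chapters~3--4]{DDMS}. For \(K\leq S\) put
\[
d_j(K)=\dim_{\mathbb F_p}(K\cap U_j)U_{j+1}/U_{j+1}.
\]
This number depends only on \(KU_{j+1}\). It is conjugation invariant, monotone in \(K\) and nondecreasing in \(j\). Its limit \(d(K)\leq n\) does not change on passing to an open subgroup of \(K\).

Let \(c_{d,j}\) be the tensor product of the \(\kos_S(H)\), for \(H\geq U_{j+1}\) with \(d_j(H)<d\). Its support consists of the points whose parameter \(L\) has \(d_j(L)\geq d\). Let \(f_d\in\T(S)\) be the idempotent of the finite localization that kills all \(c_{d+1,j}\). The spectrum of this localization consists of the points with \(d(L)\leq d\). Thus \(f_{-1}=0\) and \(f_n=\one\).
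\end{notation}

The main step concerns a single layer. Fix \(d\), \(j\) and a subgroup \(Q\) with \(U:=U_{j+1}\leq Q\leq S\) and \(d_j(Q)\geq d\). Let \(\widetilde E_Q\in\T(Q)\) be the idempotent that kills all \(k(Q/H)\) with \(U\leq H<Q\). Put
\[
\lambda=\Res_Qf_d\otimes\widetilde E_Q,\qquad
Y=\{K\leq Q\mid KU=Q,\ d(K)\leq d\}.
\]
The set \(Y\) is closed. Let \(\pi\colon Q\to V\) be the map onto the Frattini quotient of \(Q/U\), and let \(\Theta\colon\T(Q)\to\T(V)_Y\) be the functor of the family \((Q,\pi,Y)\).

\begin{proposition}\label{prop:layer}
We have \(\lambda\in\Loc(\Theta_*\one)\) in \(\T(Q)\).
\end{proposition}
\begin{proof}
\emph{Step 1: the members of \(Y\).} For \(K\in Y\) we have \(d_j(K)=d_j(Q)\geq d\), so \(d_i(K)=d\) for all \(i\geq j\). Hence for each \(i>j\), all members of
\[
Y_i=\{KU_i\mid K\in Y\}
\]
have the same index in \(Q\). In particular no member of \(Y\) properly contains another.

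This has two consequences for \(K\in Y\). The group \(N_Q(K)/K\) is torsion-free, since the preimage of a finite subgroup lies in \(Y\). Also \(K\cap U\leq\Phi(K)\), since a maximal subgroup of \(K\) not containing \(K\cap U\) would lie in \(Y\). Thus \(K\cap\ker\pi=\Phi(K)\).

\smallskip
\emph{Step 2: Galois algebras.} Let \(\T_\lambda\) be the finite localization of \(\T(Q)\) with unit \(\lambda\), and let \(X_\lambda\subseteq X_Q\) be its spectrum. We claim:
\begin{quote}
\((*)\) If \(H\) is open and \(x\in X_\lambda\cap\supp k(Q/H)\), then \(x\) is in the image of \(X_K\) for some \(K\in Y\) with \(K\leq H\).
\end{quote}
Indeed, lift \(x\) to \(X_H\) and apply Lemma~\ref{lem:quillen}. The resulting \(K\leq H\) contains a parameter of \(x\) with finite index, so \(d(K)\leq d\). Moreover \(x\in\supp k(Q/KU)\), which forces \(KU=Q\).

Write \(A_H=k(Q/H)\), viewed as the algebra of functions on \(Q/H\). Let \(H,H'\in Y_i\) with \(H\neq H'\). By Step~1, \(H\cap H'\) contains no member of \(Y\). So \(A_{H\cap H'}=0\) in \(\T_\lambda\), by \((*)\). The Mackey formula now shows that the supports of the \(A_H\), for \(H\) running through \(Y_i\) up to conjugacy, are disjoint in \(X_\lambda\). They cover \(X_\lambda\) by \((*)\). So \(\T_\lambda\) is a finite product of categories \(\T_H\), and \(A_H\) has full support in \(\T_H\).

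The Mackey formula also gives
\[
A_H\otimes A_H\simeq\prod_{W_H}A_H\quad\text{in }\T_H,\qquad W_H=N_Q(H)/H .
\]
Since \(A_H\) is compact with full support, it generates the unit as a thick ideal. Descent \cite[Proposition~3.22]{Mat} therefore gives a symmetric monoidal equivalence
\begin{equation}\label{eq:galois}
A_H\otimes-\colon\ \T_H\xrightarrow{\ \sim\ }\operatorname{Mod}_{A_H}(\T_H)^{hW_H}.
\end{equation}

\smallskip
\emph{Step 3: a uniform bound.} Put \(A_i=\prod_{H\in Y_i}A_H\), and let \(\varphi_i\colon J_i\to\one\) be the fiber of its unit. We claim that \(\varphi_i^{\otimes(n+1)}=0\) in \(\T_\lambda\), for every \(i>j\). By \((*)\) and the compactness of \(Y\), it suffices to prove for each \(K\in Y\) that this map vanishes in \(\T_{KU_l}\) for some \(l\geq i\).

Put \(H_l=KU_l\) and \(W_l=W_{H_l}\). The limit of the groups \(W_l\) is \(W=N_Q(K)/K\). It is a torsion-free compact \(p\)-adic Lie group of dimension at most \(n\), so \(\operatorname{cd}_pW\leq n\) by Lazard and Serre \cite{Ser}. Let \(\gamma\) be the fiber of \(k\to k^{W_i}\) in \(D^b(kW_i)\), viewed as a map to \(k\). Then
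\[
\gamma^{\otimes(n+1)}\in\operatorname{Ext}^{n+1}_{W_i}\bigl((k^{W_i}/k)^{\otimes(n+1)},k\bigr).
\]
This class vanishes on \(W\). By continuity of cohomology it vanishes on \(W_l\) for some \(l\geq i\).

The map \((gH_l,w)\mapsto(gH_l,gwH_i)\) induces a \(W_l\)-equivariant map of \(A_{H_l}\)-algebras
\[
A_{H_l}\otimes A_i\longrightarrow A_{H_l}\otimes A_{H_i}\longrightarrow A_{H_l}\otimes_kk^{W_i}.
\]
So under \eqref{eq:galois} for \(H_l\), the map \(\varphi_i\) factors through \(A_{H_l}\otimes_k\gamma\). This proves the claim.

Let \(A=\colim_iA_i\), and let \(\varphi\colon J\to\one\) be the fiber of its unit in \(\T_\lambda\). Put \(m=n+1\). By the claim, \(\varphi^{\otimes m}\) vanishes on every compact object mapping to \(J^{\otimes m}\). Likewise \(\varphi^{\otimes m}\otimes J^{\otimes m}\) vanishes on each \(J_i^{\otimes2m}\), so it factors through \(\Sigma\bigoplus_iJ_i^{\otimes2m}\). Hence the composite \(\varphi^{\otimes2m}\) is zero. The unit of \(\T_\lambda\) is thus a retract of \(\operatorname{cone}(\varphi^{\otimes2m})\), and \(\lambda\in\Loc(\lambda\otimes A)\).

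\smallskip
\emph{Step 4: comparison with \(\Theta\).} Evaluation at the identity coset of \(KU_i\), at the point \(K\in Y\), gives a map \(\Theta A\to\one\). Its adjoint is a \(C(Y)\)-linear map \(A\to\Theta_*\one\). It remains to show that this becomes invertible after tensoring with \(\widetilde E_Q\).

The idempotent \(\widetilde E_Q\) is inflated from the idempotent \(\widetilde E\in\T(V)\) that kills the \(k(V/V')\) with \(V'<V\). Map a finite permutation module \(M\) into both sides, and take the stalk at \(K\in Y\). By Recollection~\ref{rec:perm}(1) and Step~1, we obtain the map
\[
\Psi^{\Phi(K)}\colon\ \Hom^*_{\T(K)}(\Res_KM,\Infl\widetilde E)\longrightarrow\Hom^*_{\T(V)}(\Psi^{\Phi(K)}\Res_KM,\widetilde E).
\]
Decompose \(\Res_KM\) into summands \(k(K/K')\). If \(K'\neq K\), then \(K'\) lies in a maximal subgroup and both sides vanish. If \(K'=K\), the map is bijective, because inflation is fully faithful and \(\Psi^{\Phi(K)}\Infl\simeq\mathrm{id}\).
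\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
By Recollection~\ref{rec:perm}(6) and Lemma~\ref{lem:push}, we may assume that \(G=S\). Let \(\mathcal L\) be the ideal in the statement.

First we show that \(\Theta_{\y*}\one\in\mathcal L\) for every family \(\y=(Q,\pi,Y)\). The supports of the rings \(\check\Psi^L_*\one\), for \(L\leq V\), cover \(X_V\). So these rings generate \(\T(V)\) as an ideal, by stratification. The same then holds in \(\T(V)_Y\). Now \(\check\Psi^L\Theta_{\y}\) is the functor \(F\) of the family \((Q,\,Q\to V/L,\,Y)\), and Lemma~\ref{lem:push} applies.

The fiber of \(f_d\to f_{d-1}\) lies in \(\Loc(c_{d,j}\otimes f_d\mid j\geq0)\). So it suffices to show that \(c_{d,j}\otimes f_d\in\mathcal L\) for all \(d\) and \(j\). The fiber of \(\one\to\widetilde E_Q\) lies in the ideal generated by the \(k(Q/H)\) with \(U_{j+1}\leq H<Q\). By induction on the subgroups of \(S/U_{j+1}\), the objects \(\Ind_Q^S\widetilde E_Q\) therefore generate \(\T(S)\) as an ideal. We are reduced to the objects
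\[
\Ind_Q^S\bigl(\Res_Q(c_{d,j}\otimes f_d)\otimes\widetilde E_Q\bigr),\qquad U_{j+1}\leq Q\leq S .
\]
If \(d_j(Q)<d\), then \(\Res_Qc_{d,j}\) has empty support and so is zero. Otherwise the object lies in \(\Loc(\Ind_Q^S\Theta_*\one)\subseteq\mathcal L\), by Proposition~\ref{prop:layer} and Lemma~\ref{lem:push}.
\end{proof}

\section{Cells and the classification}\label{sec:cells}

We now combine the two previous sections.

\begin{definition}\label{def:cell}
A \emph{cell datum} \(D=(Q,\pi,Y,\mathfrak p)\) consists of a family \(\y=(Q,\pi,Y)\) and a point \(\mathfrak p\in\mathcal V_V\). For \(K\in Y\), let \(x_D(K)\in X_G\) be the image of \(\mathfrak p\) under the map induced by the stalk of \(F_{\y}\) at \(K\). The \emph{cell} and the \emph{ring} of \(D\) are
\[
C_D=x_D(Y)\subseteq X_G,\qquad B_D=F_{\y*}\kappa_{\mathfrak p}\in\T(G).
\]
We write \(D|_Z\) for the datum obtained by replacing \(Y\) with a closed subset \(Z\).
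\end{definition}

A compact object has locally constant image under \(F_{\y}\). So \(x_D\) is continuous for the constructible topology, and cells are constructibly closed.

\begin{lemma}\label{lem:meet}
We have \(B_D\otimes B_{D'}\neq0\) if and only if \(C_D\cap C_{D'}\neq\varnothing\).
\end{lemma}
\begin{proof}
By the projection formula, \(B_D\otimes t\neq0\) if and only if \(\kappa_{\mathfrak p}\otimes F_{\y}t\neq0\). This holds if and only if some stalk is nonzero, that is, \(B_{D|_{\{K\}}}\otimes t\neq0\) for some \(K\in Y\). So we may assume that both parameter spaces are single points. Let \(x,x'\) be the two cells.

For \(U\) open and normal, let \(t\mapsto t^U\) be the right adjoint of inflation from \(G/U\). Then \(t\simeq\colim_U\Infl(t^U)\), compatibly with the units of rings. Hence \(B_D\otimes B_{D'}\neq0\) if and only if \(B_D^U\otimes B_{D'}^U\neq0\) for all \(U\). The ring \(B_D^U\) is the image of \(\kappa_{\mathfrak p}\) under the conservative right adjoint of \(F_{\y}\Infl\). By the projection formula and base change for idempotents \cite[Theorem~6.3]{BF}, its support is the image of \(x\) in \(X_{G/U}\). By Recollection~\ref{rec:perm}(7), the condition says that \(x\) and \(x'\) agree in every \(X_{G/U}\). This means \(x=x'\).
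\end{proof}

\begin{theorem}\label{thm:tame}
Suppose that the \(p\)-Sylow subgroups of \(G\) have finite rank.
\begin{enumerate}
\item Every localizing ideal of \(\T(G)\) is generated by the rings \(B_D\) that it contains.
\item For a class \(\mathcal D\) of cell data, \(B_D\in\Loc(B_{D'}\mid D'\in\mathcal D)\) if and only if \(C_D\) is covered by countably many cells \(C_{D'}\) with \(D'\in\mathcal D\).
\end{enumerate}
Consequently \(\mathcal L\mapsto\{C_D\mid B_D\in\mathcal L\}\) is an order isomorphism from the localizing ideals to the \(\sigma\)-ideals of cells. If \(k\) is countable, the latter correspond to the \(\sigma\)-ideals of constructibly closed subsets of \(X_G\).
\end{theorem}
\begin{proof}
(1) Let \(t\in\T(G)\). By Theorem~\ref{thm:descent}, \(\Loc(t)\) is generated by the objects \(t\otimes F_{\y*}\one\simeq F_{\y*}F_{\y}t\). By Proposition~\ref{prop:local}, \(\Loc(F_{\y}t)\) is generated by objects \(\kappa_{\mathfrak p}\otimes\one_Z\). Their images under \(F_{\y*}\) are the rings \(B_{(Q,\pi,Z,\mathfrak p)}\). By Lemma~\ref{lem:push}, these rings lie in \(\Loc(t)\), and the ideal they generate contains \(F_{\y*}F_{\y}t\).

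(2) Let \(D=(Q,\pi,Y,\mathfrak p)\) and \(\mathcal L=\Loc(B_{D'}\mid D'\in\mathcal D)\). We first note that
\[
B_D\in\mathcal L\iff\kappa_{\mathfrak p}\in\Loc(F_{\y}B_{D'}\mid D'\in\mathcal D).
\]
The forward implication holds because the counit makes \(\kappa_{\mathfrak p}\) a module over \(F_{\y}B_D\). The reverse one is Lemma~\ref{lem:push}.

By Lemma~\ref{lem:meet}, the ring \(\kappa_{\mathfrak p}\otimes F_{\y}B_{D'}\) has nonzero stalk exactly on \(x_D^{-1}(C_{D'})\). This set is the support of its unit, and it contains the support of every other element. By Proposition~\ref{prop:local}, the condition above therefore says that countably many sets \(x_D^{-1}(C_{D'})\) cover \(Y\). This proves (2), and the order isomorphism follows.

Suppose that \(k\) is countable. Then there are only countably many triples \((Q,\pi,\mathfrak p)\). For each, take \(Y\) to be the set of all subgroups of \(Q\) that surject onto \(V\). The resulting cells cover \(X_G\). Indeed, in Lemma~\ref{lem:quillen} we may conjugate \(K\) into \(S\), and the map \(K\to K/L\) extends to an open subgroup of \(S\). The intersection of a cell with a constructibly closed set is again a cell. So every constructibly closed set is a countable union of cells. Since cells are constructibly closed, the two kinds of \(\sigma\)-ideals correspond.
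\end{proof}

\begin{corollary}\label{cor:radical}
Under the same hypothesis, \(\Loc(t\otimes t)=\Loc(t)\) for every \(t\in\T(G)\).
\end{corollary}
\begin{proof}
If a ring \(B\) lies in \(\Loc(t)\), then \(B\otimes B\in\Loc(t\otimes t)\), and \(B\) is a retract of \(B\otimes B\). Apply Theorem~\ref{thm:tame}(1).
\end{proof}

\section{Artin motives over arbitrary fields}\label{sec:fields}

Theorems~\ref{thm:wild} and~\ref{thm:tame} do not cover Sylow subgroups of infinite rank all of whose subgroups are finitely generated. We do not know whether such pro-\(p\) groups exist. They do not occur in Galois theory, by the following form of a dichotomy that goes back to Ware \cite{Ware}.

\begin{lemma}\label{lem:ware}
Let \(S\) be a \(p\)-Sylow subgroup of \(G_F\). If all subgroups of \(S\) are topologically finitely generated, then \(S\) has finite rank.
\end{lemma}
\begin{proof}
The commutator subgroup of a free pro-\(p\) group of rank two is not finitely generated. So \(S\) has no nonabelian free subgroup. If \(\operatorname{char}F=p\), then \(S\) is free, hence procyclic.

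Otherwise let \(N\leq S\) be the kernel of the \(p\)-adic cyclotomic character. Since \(S/N\) embeds in \(\mathbb Z_p^\times\) and \(N\) is finitely generated, it suffices to show that \(N\) is abelian. Suppose that \(K\leq N\) is generated by two elements that do not commute. Its fixed field contains \(\mu_{p^\infty}\), so Kummer theory gives \(K^{\mathrm{ab}}\cong\mathbb Z_p^2\).

By Merkurjev--Suslin \cite{MS}, \(H^2(K;\mathbb F_p)\) is spanned by cup products. Cup squares vanish, since for \(p=2\) the fixed field contains \(\sqrt{-1}\). So \(H^2(K;\mathbb F_p)\) is spanned by \(\chi_1\cup\chi_2\), for a basis \(\chi_1,\chi_2\) of \(H^1\). It is nonzero because \(K\) is not free. Thus \(K\to\mathbb Z_p^2\) is bijective on \(H^1\) and injective on \(H^2\). Such a map of pro-\(p\) groups is an isomorphism \cite[\S1.6]{NSW}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
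We have \(\DAM(F;k)\simeq\T(G_F)\) \cite{BG2}. Part (1) is Theorem~\ref{thm:tame}. Part (2) follows from Lemma~\ref{lem:ware} and Theorem~\ref{thm:wild}.
\end{proof}

\begin{corollary}
For a field \(F\), the following are equivalent.
\begin{enumerate}
\item The localizing ideals of \(\DAM(F;k)\) form a set.
\item Every localizing ideal of \(\DAM(F;k)\) is radical.
\item \(\DAM(F;k)\) has no nonzero tensor-nilpotent object.
\item The \(p\)-Sylow subgroups of \(G_F\) have finite rank.
\end{enumerate}
They hold for a nonarchimedean local field if and only if its residue characteristic is not \(p\). They fail for every global field.
\end{corollary}
\begin{proof}
The equivalences follow from Theorem~\ref{thm:A} and Corollary~\ref{cor:radical}. For a local field of residue characteristic different from \(p\), the Sylow subgroup is \(\mathbb Z_p\rtimes\mathbb Z_p\) \cite[\S8]{Xu}. For the other local fields and for global fields, it surjects onto \(\prod_{n\geq1}C_p\) \cite[\S3]{Xu}.
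\end{proof}

\begin{remark}
Let \(F=\mathbb C((s))((t))\), so that \(S=\mathbb Z_p^2\). The subgroups generated by the elements \((1,a)\), for \(a\in\mathbb Z_p\), give an uncountable cell. The countable cells thus form a proper \(\sigma\)-ideal that contains every point. So \(\DAM(F;k)\) has a proper localizing ideal containing the ring of every point, and Theorem~\ref{thm:A}(1) cannot be stated in terms of subsets.
\end{remark}

\begin{remark}
Suppose that \(\operatorname{char}F\neq p\). Voevodsky's category \(\operatorname{DM}(F;k)\) is then a big tt-category containing \(\DAM(F;k)\) as a full tensor subcategory. By Theorems~\ref{thm:A}(2) and~\ref{thm:B}, it has a proper class of localizing ideals whenever the \(p\)-Sylow subgroups of \(G_F\) have infinite rank.
\end{remark}

\end{document}
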